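\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dB}{\dim_{\mathrm B}}

\begin{document}
\title{Intermediate dimensions of self-affine carpets and sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
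We determine the intermediate dimensions $\dim_\theta\Lambda$ of every diagonal self-affine sponge $\Lambda\subset\R^d$ that satisfies the separation condition of Das and Simmons. This covers Lalley--Gatzouras carpets, Bara\'nski carpets and Bedford--McMullen sponges, the three cases left open by Banaji and Kolossv\'ary. The dimensions exist, are given by a max--min entropy formula, and depend continuously on $\theta\in[0,1]$. Unless they are constant, they lie strictly below the box dimension for $\theta<1$. In the plane the formula reduces to finite-dimensional convex problems. For Bedford--McMullen sponges it reduces to a minimisation over one monotone function. From this we obtain the exact asymptotics as $\theta\to0$, and a sponge in $\R^3$ whose phase transitions are dense in an interval.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The Hausdorff and box dimensions of a bounded set $F\subset\R^d$ are both critical exponents for the \emph{cost} $\sum_i|U_i|^s$ of covers $\{U_i\}$ of $F$, where $|U|$ is the diameter of $U$. For the first, the diameters may be mixed freely. For the second, they must all agree. Falconer, Fraser and Kempton~\cite{FFK} connected the two by confining the diameters to a window of scales.

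\begin{definition}
For $0<\theta\le1$, let $C^s_{\theta,\delta}(F)$ be the infimum of $\sum_i|U_i|^s$ over covers of $F$ with $\delta^{1/\theta}\le|U_i|\le\delta$. The lower and upper \emph{$\theta$-intermediate dimensions} of $F$ are
\[
\underline{\dim}_\theta F=\inf\{s\ge0:\liminf_{\delta\to0}C^s_{\theta,\delta}(F)=0\},\qquad
\overline{\dim}_\theta F=\inf\{s\ge0:\lim_{\delta\to0}C^s_{\theta,\delta}(F)=0\}.
\]
If they agree, we write $\dim_\theta F$. We set $\dim_0F=\dH F$.
\end{definition}

At $\theta=1$ these are the lower and upper box dimensions. Both are non-decreasing on $[0,1]$ and continuous on $(0,1]$, but they can be discontinuous at $0$; see~\cite{FFK}.

The carpets of Bedford~\cite{Bedford} and McMullen~\cite{McMullen} are the basic self-affine sets for which $\dH\Lambda<\dB\Lambda$ can occur. For such carpets, continuity at $0$ was proved in~\cite{FFK}, and Kolossv\'ary~\cite{Kol} showed that $\overline{\dim}_\theta\Lambda<\dB\Lambda$ for all $\theta<1$. Banaji and Kolossv\'ary~\cite{BK} then found an exact formula. They deduced that $\dim_\theta\Lambda$ is strictly increasing, that it is analytic between phase transitions which accumulate only at $0$, and that $\dim_\theta\Lambda-\dH\Lambda$ is comparable to $|\log\theta|^{-2}$ for small $\theta$. Their formula relies on there being a single ratio $\log n/\log m$ of Lyapunov exponents. In \cite[Section~2.1]{BK} they proposed the problem of treating Bedford--McMullen sponges and the carpets of Lalley--Gatzouras~\cite{LG} and Bara\'nski~\cite{Bar}, where there is no such single ratio.

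\subsection*{Main contribution}
We solve this problem for all three families, in every ambient dimension and for every $\theta$, by one variational formula. In particular, the strict inequality of~\cite{Kol} extends to all of them. We then make the formula concrete for planar carpets and for Bedford--McMullen sponges. The latter show behaviour in $\R^3$ which Bedford--McMullen carpets cannot have. Our asymptotic formula at $\theta=0$ sharpens~\cite{BK} already in the plane.

Several tools come from earlier work. The separation condition and the entropy functional~\eqref{eq:S} are those with which Das and Simmons~\cite{DS} computed the Hausdorff dimension of sponges; see also Barral and Brunet~\cite{BB}. The method of types was applied to sponges in~\cite{KolTypes} and to intermediate dimensions in~\cite{BK}. Zhao, Zhao, Zhou and Zang~\cite{ZZZZ} recently proved a max--min formula of the same shape as~\eqref{eq:main} for a family of Cantor sets in the line. They reduced it to finite convex problems by averaging along orbits of a delay map, and Section~\ref{sec:plane} uses the same idea.

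\subsection*{Self-affine sponges}
Write $[N]=\{1,\dots,N\}$. Let $f_1,\dots,f_N$ be distinct self-maps of $[0,1]^d$ of the form
\[
f_i(x)=(f_{i,1}(x_1),\dots,f_{i,d}(x_d)),\qquad f_{i,k}(y)=\pm e^{-\chi_k(i)}y+t_{i,k},\qquad \chi_k(i)>0 .
\]
The \emph{sponge} $\Lambda$ is the non-empty compact set with $\Lambda=\bigcup_if_i(\Lambda)$. When $d=2$ it is called a \emph{carpet}.

\subsubsection*{Notation}
Let $\cP$ be the set of probability vectors on $[N]$, and let $\chi_k(q)=\sum_iq_i\chi_k(i)$. For $I\subseteq[d]$, let $\pi_Ii$ be the self-map $(f_{i,k})_{k\in I}$ of $[0,1]^I$. Different letters $i$ may give the same map. Let $\pi_Iq$ be the image of $q$ under $\pi_I$, and let $H_I(q)$ be its Shannon entropy. Thus $H_\emptyset=0$, and $H:=H_{[d]}$ is the entropy of $q$.

We call $I$ \emph{separated} if distinct maps $\pi_Ii$ send $(0,1)^I$ to disjoint sets. Following \cite[Section~3]{DS}, the sponge is \emph{good} if every non-empty set of the form $\{k:\chi_k(q)<x\}$, with $q\in\cP$ and $x\in\R$, is separated. The following sponges, whose maps preserve the orientation of each axis, are good.
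\begin{itemize}
\item \emph{Bara\'nski sponges}: each singleton $\{k\}$ is separated.
\item \emph{Lalley--Gatzouras sponges}: $\chi_1(i)<\dots<\chi_d(i)$ for all $i$, and each $[k]$ is separated.
\item \emph{Bedford--McMullen sponges}: for integers $2\le n_1\le\dots\le n_d$, the maps are $x\mapsto((x_k+i_k)/n_k)_k$, where $i=(i_1,\dots,i_d)$ runs over a non-empty digit set $\mathcal A\subseteq\prod_k\{0,\dots,n_k-1\}$.
\end{itemize}

A \emph{profile} is a measurable function $p:(0,\infty)\to\cP$. For $b>0$, define $T_k(b)=T_k(p,b)$ by $\int_0^{T_k(b)}\chi_k(p(t))\,dt=b$, and put
\begin{equation}\label{eq:S}
I(t,b)=\{k:t<T_k(b)\},\qquad S(p,b)=\int_0^\infty H_{I(t,b)}(p(t))\,dt .
\end{equation}
Informally, $p(t)$ gives the letter frequencies near position $t$ of a coding, and $e^{S(p,b)}$ counts the cubes of side $e^{-b}$ needed to cover the points with these frequencies.

\subsection*{Results illustrated with examples}
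Take a Bedford--McMullen carpet on an $m\times n$ grid, where $m<n$, whose non-empty columns contain $N_1,\dots,N_M$ maps. Put $\gamma=\log n/\log m$. Let $v$ be the variance of $\log N_j$ when $j$ has probability proportional to $N_j^{1/\gamma}$. We show that
\[
\lim_{\theta\to0}\,(\log\theta)^2\,(\dim_\theta\Lambda-\dH\Lambda)=2\pi^2\,v\,\log m\,\Big(\frac{\log\gamma}{\log n}\Big)^2 .
\]
In $\R^3$ even the order of magnitude can change. For the sponge with bases $(2,4,16)$ and digits $(0,0,0)$, $(0,1,0)$, $(1,0,0)$, $(1,0,1)$, the difference $\dim_\theta\Lambda-\dH\Lambda$ is asymptotic to a positive multiple of $|\log\theta|^{-4}$. Finally, let $\Lambda_*$ be the sponge with nine maps given by
\begin{equation}\label{eq:example}
(n_1,n_2,n_3)=(4,16,64),\qquad \mathcal A=\{(2j+j',y,z):0\le y\le j\le1,\ 0\le z\le j'\le1\}.
\end{equation}
Its intermediate dimensions are not differentiable on any subinterval of $(0,1/6)$. So the piecewise analytic description in~\cite{BK} has no counterpart for general Bedford--McMullen sponges.

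\subsection{Formal statements}

\subsubsection*{General formula}

\begin{theorem}\label{thm:main}
Let $\Lambda\subset\R^d$ be a good sponge. For every $\theta\in(0,1]$, $\dim_\theta\Lambda$ exists and
\begin{equation}\label{eq:main}
\dim_\theta\Lambda=\max_{p}\ \min_{\theta\le b\le1}\frac{S(p,b)}{b},
\end{equation}
where the maximum is over all profiles. The function $\theta\mapsto\dim_\theta\Lambda$ is continuous on $[0,1]$. If $\dH\Lambda<\dB\Lambda$, then $\dim_\theta\Lambda<\dB\Lambda$ for every $\theta<1$.
\end{theorem}

Some separation hypothesis is necessary: Banaji~\cite{Banaji} constructed a diagonal self-affine set in $\R^3$ whose box dimension does not exist.

\subsubsection*{Planar carpets}
Let $d=2$ and $\{k,k'\}=\{1,2\}$. Extend the functions $\chi_1$, $\chi_2$ and $H_I$ to $[0,\infty)^N$ so that they are homogeneous of degree one. A \emph{$\theta$-chain} of direction $k$ and length $K\ge3$ is a sequence $m_1,\dots,m_K\in[0,\infty)^N$ such that the numbers $b_j=\chi_k(m_1+\dots+m_j)$ satisfy
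\[
b_3=\theta,\qquad b_K=1,\qquad \chi_{k'}(m_1+\dots+m_{j-2})=b_j\quad(3\le j\le K).
\]
Its \emph{value} is $\min_{3\le j\le K}S_j/b_j$, where
\[
S_j=H(m_1)+\dots+H(m_{j-2})+H_{\{k\}}(m_{j-1})+H_{\{k\}}(m_j).
\]
For fixed $k$, $K$ and $s$, the chains of value at least $s$ form a convex set.

\begin{theorem}\label{thm:plane}
Let $\Lambda$ be a good carpet and let $\theta\in(0,1]$.
\begin{enumerate}[(i)]
\item Every $\theta$-chain has value at most $\dim_\theta\Lambda$.
\item If $\dim_\theta\Lambda>\dH\Lambda$, then $\dim_\theta\Lambda$ is the value of a $\theta$-chain of length at most $4+2|\log\theta|/(\dim_\theta\Lambda-\dH\Lambda)$. Moreover, $\dim_{\theta'}\Lambda<\dim_\theta\Lambda$ for all $\theta'<\theta$.
\item Let $\Lambda$ be a Lalley--Gatzouras carpet and put $\gamma=\min_i\chi_2(i)/\chi_1(i)$. Then $\dim_\theta\Lambda$ is the largest value of a $\theta$-chain of direction $1$ and length at most $4+2|\log\theta|/\log\gamma$. If $\dH\Lambda<\dB\Lambda$, then $\theta\mapsto\dim_\theta\Lambda$ is strictly increasing on $[0,1]$.
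\end{enumerate}
\end{theorem}

\subsubsection*{Bedford--McMullen sponges}
Put $a_k=1/\log n_k$ and $\ba=(a_1,\dots,a_d)$. The conditional entropies $h_k=H_{[k]}-H_{[k-1]}$ are concave on $\cP$. For $w_1\ge\dots\ge w_d\ge0$, let
\[
P(\bw)=\max_{q\in\cP}\sum_kw_kh_k(q).
\]
This is computed by the recursion of Kenyon and Peres~\cite{KP}. Start from $P_d=0$, and for an initial segment $v$ of length $k-1$ of a digit put
\begin{equation}\label{eq:rec}
P_{k-1}(v)=w_k\log\sum_j e^{P_k(vj)/w_k}.
\end{equation}
Here $j$ runs over the continuations of $v$ in $\mathcal A$, and $P_{k-1}=0$ if $w_k=0$. By Gibbs' inequality, $P(\bw)=P_0$. For $w_k>0$, a maximiser gives $j$ the conditional probability $e^{(P_k(vj)-P_{k-1}(v))/w_k}$. Kenyon and Peres proved that $\dH\Lambda=P(\ba)$.

Let $\cW[\alpha,\beta]$ be the set of functions $w(b)=\mu([b,\infty))$ on $(0,\infty)$, where $\mu$ is a probability measure on $[\alpha,\beta]$. These are the left-continuous non-increasing functions which equal $1$ on $(0,\alpha]$ and $0$ on $(\beta,\infty)$.

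\begin{theorem}\label{thm:dual}
For every Bedford--McMullen sponge and every $\theta\in(0,1]$,
\begin{equation}\label{eq:dual}
\dim_\theta\Lambda=\min_{w\in\cW[\theta,1]}\frac{\int_0^\infty P\big(w(t\log n_1),\dots,w(t\log n_d)\big)\,dt}{\int_0^\infty w(t)\,dt}.
\end{equation}
If $\dH\Lambda<\dB\Lambda$, then $\theta\mapsto\dim_\theta\Lambda$ is strictly increasing on $[0,1]$.
\end{theorem}

Let $\widehat q$ be the maximiser for $P(\ba)$. It has full support, and we write $\E$ for expectation with respect to it. Put $\ell_k=\log(a_1/a_k)$, and define functions on $\mathcal A$ by
\[
\phi_k(i)=-\log\widehat q(i_k\mid i_1,\dots,i_{k-1})-h_k(\widehat q),\qquad Z_j=\sum_ka_k\ell_k^{\,j}\phi_k\quad(j\ge0),
\]
where $0^0=1$. Each $\phi_k$ has mean zero. The sum defining $Z_0$ telescopes by~\eqref{eq:rec}, so $Z_0=0$. For a function $Z$ of mean zero, let
\[
\Delta_kZ=\E[Z\mid i_1,\dots,i_k]-\E[Z\mid i_1,\dots,i_{k-1}],\qquad \|Z\|_*^2=\sum_k a_k^{-1}\,\E(\Delta_kZ)^2 .
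\]
Finally, define the universal constants
\[
\kappa_r=\inf\Big\{\int_{\{U>0\}}\frac{(U^{(r)})^2}{U}\ :\ U\in C_c^\infty(0,1),\ U\ge0,\ \int U=1\Big\}.
\]

\begin{theorem}\label{thm:asym}
Let $\Lambda$ be a Bedford--McMullen sponge with $\dH\Lambda<\dB\Lambda$. Then there is a least $r$ with $Z_r\ne0$, it lies in $\{1,\dots,d-1\}$, and
\[
\dim_\theta\Lambda=\dH\Lambda+\Big(\frac{\kappa_r\|Z_r\|_*^2}{2(r!)^2}+o(1)\Big)|\log\theta|^{-2r}\qquad\text{as }\theta\to0 .
\]
Here $0<\kappa_r<\infty$ and $\kappa_1=4\pi^2$. Every $r\in\{1,\dots,d-1\}$ occurs for some sponge in $\R^d$.
\end{theorem}

\begin{theorem}\label{thm:kinks}
For the sponge $\Lambda_*$ in~\eqref{eq:example}, the function $\theta\mapsto\dim_\theta\Lambda_*$ is not differentiable at any $\theta\in(0,1/6)$ of the form $2^a3^b$ with $a,b\in\mathbb Z$. These points are dense in $(0,1/6)$.
\end{theorem}

\subsubsection*{Structure of paper}
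Section~\ref{sec:prelim} sets up approximate cubes, profiles and the measures used for lower bounds. Theorems~\ref{thm:main} and~\ref{thm:plane} are proved in Sections~\ref{sec:main} and~\ref{sec:plane}. Theorems~\ref{thm:dual} and~\ref{thm:asym} are proved in Section~\ref{sec:BM}, and Theorem~\ref{thm:kinks} in Section~\ref{sec:kinks}. Section~\ref{sec:questions} records what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Lambda$ is a good sponge. In Sections~\ref{sec:prelim} and~\ref{sec:main}, implied constants depend only on the maps $f_i$.

\subsection{Symbolic notation and approximate cubes}
Let $\Sigma=[N]^{\mathbb N}$, with coding map $\Pi(\ii)=\lim_nf_{i_1}\circ\dots\circ f_{i_n}(0)$. For $\ii\in\Sigma$ and $b>0$, put
\[
L_k=L_k(\ii,b)=\min\Big\{n:\sum_{l\le n}\chi_k(i_l)\ge b\Big\},\qquad
I_n=\{k:n\le L_k\}=\Big\{k:\sum_{l<n}\chi_k(i_l)<b\Big\}.
\]
The \emph{approximate cube} of level $b$ containing $\ii$ is
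\[
B_b(\ii)=\{\jj\in\Sigma:\pi_{I_n}j_n=\pi_{I_n}i_n\text{ for all }n\}.
\]
The approximate cubes of level $b$ partition $\Sigma$. The set $\Pi(B_b(\ii))$ lies in the \emph{box}
\[
\prod_k f_{i_1,k}\circ\dots\circ f_{i_{L_k},k}([0,1]),
\]
whose sides are at most $e^{-b}$ and are comparable to $e^{-b}$.

\begin{lemma}\label{lem:boxes}
A set of diameter at most $e^{-b}$ meets the boxes of $O(1)$ approximate cubes of level $b$.
\end{lemma}
\begin{proof}
By comparing volumes, it suffices to show that distinct approximate cubes have boxes with disjoint interiors. Let $\jj\notin B_b(\ii)$. Take the least $n$ such that $\pi_Ij_n\ne\pi_Ii_n$, where $I=I_n$ is defined from $\ii$. The sets $I_l$ decrease, so $\pi_Ij_l=\pi_Ii_l$ for $l<n$. Hence $L_k(\jj,b)\ge n$ for $k\in I$.

Goodness, applied to the empirical distribution of $i_1\dots i_{n-1}$, shows that $I$ is separated. (If $n=1$, then $I=[d]$, which is separated.) Let $g=\pi_Ii_1\circ\dots\circ\pi_Ii_{n-1}$. In the coordinates $I$, the two open boxes lie in the images of $(0,1)^I$ under $g\circ\pi_Ii_n$ and $g\circ\pi_Ij_n$. These images are disjoint.
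\end{proof}

\subsection{Profiles}
The functions $T_k(p,b)$ and $S(p,b)$ are Lipschitz in $b$, and $T_k$ is strictly increasing in $b$. Moving each $T_k$ by at most $\eta$ changes the integral in~\eqref{eq:S} by $O(\eta)$. The dilated profile $p^c(t)=p(t/c)$ satisfies
\begin{equation}\label{eq:scale}
S(p^c,cb)=c\,S(p,b).
\end{equation}
We identify $q\in\cP$ with the constant profile, so that $S(q,b)=bS(q,1)$.

We often replace $p$ on a bounded interval $J$ by its mean over $J$. This does not change $\int_J\chi_k(p)$. By Jensen's inequality it does not decrease $\int_JH_I(p)$, and it strictly increases this integral unless $\pi_Ip$ is a.e.\ constant on $J$.

\begin{lemma}\label{lem:compact}
Every sequence of profiles has a subsequence $(p_n)$ for which there is a profile $p$ with $S(p,b)\ge\limsup_nS(p_n,b)$ for all $b>0$.
\end{lemma}
\begin{proof}
Pass to a weak$^*$ limit $p$ in $L^\infty$. Then $T_k(p_n,b)\to T_k(p,b)$ for all $k$ and $b$. For a bounded interval $J$, the functional $\int_JH_I(p)$ is concave and continuous in the $L^2(J)$ norm, so it is weakly upper semicontinuous. Apply this on the intervals between consecutive points of $\{0,T_1(p,b),\dots,T_d(p,b)\}$.
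\end{proof}

In particular, the maximum in~\eqref{eq:main} is attained. We call a maximising profile \emph{optimal} for $\theta$.

\subsection{General scheme for lower bounds}

\begin{prop}\label{prop:measure}
There is a constant $C$ such that for every profile $p$ there is a Borel measure $\nu$ on $\Lambda$, of mass at least $1/2$, with
\[
\nu(U)\le\exp\big(-S(p,b)+Cb^{2/3}\big)\qquad\text{whenever }b\ge1\text{ and }|U|\le e^{-b}.
\]
\end{prop}
\begin{proof}
Let $p_n=\int_{n-1}^np(t)\,dt$, and let $\mathbb P=\prod_np_n$ on $\Sigma$. Consider the finitely many sequences of random variables
\[
\big(\chi_k(i_n)-\chi_k(p_n)\big)_n\quad(k\in[d]),\qquad
\big(-\log(\pi_Ip_n)(\pi_Ii_n)-H_I(p_n)\big)_n\quad(I\subseteq[d]).
\]
Each sequence consists of independent centred variables of variance $O(1)$. By Kolmogorov's maximal inequality, the probability that one of its first $2^j$ partial sums exceeds $A2^{2j/3}$ in modulus is $O(A^{-2}2^{-j/3})$. Summing over $j\ge0$ and taking $A$ large, we obtain a set $G$ with $\mathbb P(G)\ge1/2$ on which every $n$th partial sum is $O(n^{2/3})$.

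Let $\ii\in G$ and $b\ge1$. Since $L_k=O(b)$, the bound for the first family gives $|L_k-T_k(p,b)|=O(b^{2/3})$. The sets $I_n$ take at most $d$ non-empty values, each on an interval of integers of size $O(b)$. The bound for the second family, followed by Jensen's inequality, therefore gives
\begin{align*}
-\log\mathbb P(B_b(\ii))&=-\sum_n\log(\pi_{I_n}p_n)(\pi_{I_n}i_n)\\
&=\sum_nH_{I_n}(p_n)+O(b^{2/3})\ \ge\ S(p,b)-O(b^{2/3}).
\end{align*}
By Lemma~\ref{lem:boxes}, the measure $\nu=\Pi_*(\mathbb P|_G)$ has the required property.
\end{proof}

The mass distribution principle now shows that
\begin{equation}\label{eq:Hlower}
S(p,b)\ge sb\ \text{ for all }b\ge1\quad\Longrightarrow\quad\dH\Lambda\ge s .
\end{equation}
In particular, $S(q,1)\le\dH\Lambda$ for every $q\in\cP$.

Call $p$ \emph{flat at level $b$} if there is $q\in\cP$ with $\pi_{I(t,b)}p(t)=\pi_{I(t,b)}q$ for a.e.\ $t$. In that case $\chi_k(p(t))=\chi_k(q)$ for a.e.\ $t<T_k(p,b)$. Thus $T_k(p,b)=T_k(q,b)$ and $S(p,b)=S(q,b)$, and we conclude that
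\begin{equation}\label{eq:flat}
p\text{ is flat at level }b\quad\Longrightarrow\quad S(p,b)\le b\dH\Lambda .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}, the general formula}\label{sec:main}

Let $s_\theta$ denote the right-hand side of~\eqref{eq:main}. Given a small $\delta>0$, put $R=\theta^{-1}\log(1/\delta)$. The permitted diameters are then $e^{-b}$ with $b\in[\theta R,R]$.

\subsection{The upper bound}
Let $\ell=\lceil\sqrt R\rceil$, and choose $M=O(\sqrt R)$ with $M\ell\min_{i,k}\chi_k(i)\ge R$. Split $(0,M\ell]$ into the \emph{blocks} $((j-1)\ell,j\ell]$. The \emph{type} of $\ii\in\Sigma$ is the list $\tau=(\tau_1,\dots,\tau_M)$ of the empirical distributions of its letters in these blocks. There are at most $(\ell+1)^{NM}=e^{o(R)}$ types.

Fix a type $\tau$, and let $p$ be a profile which equals $\tau_j$ on the $j$th block. By~\eqref{eq:scale} and the definition of $s_\theta$, there is $b\in[\theta R,R]$ with $S(p,b)\le s_\theta b$. We cover all sequences of type $\tau$ at this level $b$.

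If $\ii$ has type $\tau$, then $\sum_{l\le n}\chi_k(i_l)=\int_0^n\chi_k(p)$ whenever $n$ is the end of a block. Hence $L_k(\ii,b)$ lies in the block that contains $T_k(p,b)$. Call these at most $d$ blocks exceptional. On any other block, say the $j$th, the sets $I_n$ and $I(t,b)$ all equal one set $I$, which does not depend on $\ii$. The $\pi_I$-image of the word in that block has empirical distribution $\pi_I\tau_j$, so there are at most $e^{\ell H_I(\tau_j)}$ possibilities for it.

These projected words, together with the letters in the exceptional blocks, determine $B_b(\ii)$. So the sequences of type $\tau$ lie in at most $N^{d\ell}e^{S(p,b)}$ approximate cubes of level $b$. Each corresponding box can be covered by $O(1)$ balls of diameter $e^{-b}$. Summing over types, for $s>s_\theta$ we get
\[
C^s_{\theta,\delta}(\Lambda)\le e^{o(R)}e^{-(s-s_\theta)\theta R}\longrightarrow0 .
\]
Thus $\overline{\dim}_\theta\Lambda\le s_\theta$.

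\subsection{The lower bound}
Let $p$ be optimal and let $s<s_\theta$. By~\eqref{eq:scale}, $S(p^R,b)\ge s_\theta b$ for $b\in[\theta R,R]$. If $\delta$ is small, the measure given by Proposition~\ref{prop:measure} for $p^R$ therefore satisfies $\nu(U)\le|U|^s$ for every $U$ of permitted diameter. So $C^s_{\theta,\delta}(\Lambda)\ge1/2$. Hence $\underline{\dim}_\theta\Lambda\ge s_\theta$, which proves~\eqref{eq:main}.

\subsection{Behaviour at the endpoints}
Only continuity at $0$ needs proof. Let $s=\lim_{\theta\to0}\dim_\theta\Lambda$, so that $s\ge\dH\Lambda$. By~\eqref{eq:main} and~\eqref{eq:scale}, there are profiles $p_n$ with $S(p_n,b)\ge sb$ on $[1,n]$. Lemma~\ref{lem:compact} gives a single profile with $S(p,b)\ge sb$ for all $b\ge1$. By~\eqref{eq:Hlower}, $s=\dH\Lambda$.

Now suppose that $\dim_\theta\Lambda=\dB\Lambda=:s$ for some $\theta\in(0,1)$. We must show that $\dH\Lambda=s$. The case $\theta=1$ of~\eqref{eq:main} and~\eqref{eq:scale} give $S(p',b)\le sb$ for all profiles $p'$ and all $b$. So a profile $p$ that is optimal for $\theta$ maximises $S(\cdot,b)$ for \emph{every} $b\in[\theta,1]$.

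Choose $b_0\in(\theta,1)$ at which the number of distinct values among the $T_k(b_0)$ is largest. For $b$ near $b_0$, the $T_k(b)$ are then in the same order as at $b_0$, with the same ties. Write their distinct values as $\tau_1(b)<\dots<\tau_m(b)$, and put $\tau_0=0$. Let $I^1\supset\dots\supset I^m$ be the values of $I(t,b)$ on the intervals $(\tau_{j-1}(b),\tau_j(b))$.

Averaging $p$ over one of these intervals changes no $T_k(b)$, and it cannot increase $S(p,b)$. Hence $\pi_{I^j}p$ is a.e.\ constant on the $j$th interval. Apply this at $b_0$ and at a slightly larger $b_1$. It follows that $\pi_{I^j}p$ is a.e.\ constant on $(\tau_{j-1}(b_0),\tau_j(b_1))$. Consecutive intervals of this form overlap, so all these constants are projections of the value of $p$ on the first interval. Thus $p$ is flat at level $b_0$, and~\eqref{eq:flat} gives $s\le\dH\Lambda$. \qed

\section{Proof of Theorem~\ref{thm:plane}, planar carpets}\label{sec:plane}

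\subsection{From chains to profiles}
Given a $\theta$-chain, let $|m_j|$ be the total mass of $m_j$, and put $t_j=|m_1|+\dots+|m_j|$. Let $p=m_j/|m_j|$ on $(t_{j-1},t_j]$, and extend $p$ by a constant after $t_K$. For $3\le j\le K$ we have $T_k(b_j)=t_j$ and $T_{k'}(b_j)=t_{j-2}$, so $S(p,b_j)=S_j$. On $[b_j,b_{j+1}]$, both $T_k$ and $T_{k'}$ are affine in $b$, and each stays within one step of $p$. Therefore $T_{k'}\le T_k$ there, and $S(p,b)$ is affine in $b$. It follows that $\min_{\theta\le b\le1}S(p,b)/b$ is the value of the chain. By Theorem~\ref{thm:main}, this proves (i).

\subsection{From profiles to chains}\label{sec:tochain}
For a profile $p$, let
\[
g(b)=\int_0^{T_{k'}(b)}\chi_k(p(t))\,dt .
\]
This is an increasing homeomorphism of $[0,\infty)$, and $T_k(g(b))=T_{k'}(b)$.

Suppose that $g(b)\le\rho b$ on $[\theta,1]$ for some $\rho<1$. Let $n\ge0$ be the first index with $g^{n+1}(1)<\theta$. Then $n\le|\log\theta|/|\log\rho|$. Put $K=2n+4$, $b_0=0$, and
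\[
b_{2j+3}=g^{-j}(\theta),\qquad b_{2j+4}=g^{n-j}(1)\qquad(-1\le j\le n).
\]
We have $b_2<b_3\le b_4$. Applying powers of $g$ gives $b_1\le\dots\le b_K$, and $g(b_j)=b_{j-2}$ for $j\ge3$. Let
\[
J_j=(T_k(b_{j-1}),T_k(b_j)),\qquad m_j=\int_{J_j}p(t)\,dt .
\]
Then $(m_j)$ is a $\theta$-chain, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
S_j\ge S(p,b_j)\qquad(3\le j\le K).
\end{equation}
If equality holds for some $j$, then $p$ is a.e.\ constant on $J_1$, and $\pi_{\{k\}}p$ is a.e.\ constant on each of $J_2$ and $J_3$.

\subsection{Proof of (ii)}
Let $s=\dim_\theta\Lambda>\dH\Lambda$, and let $p$ be optimal. Fix $b\in[\theta,1]$, and label the coordinates so that $T_{k'}(b)\le T_k(b)$. Let $q$ be the mean of $p$ over $(0,T_{k'}(b))$. Then $T_{k'}(q,b)=T_{k'}(p,b)\le T_k(q,b)$, so
\[
\int_0^{T_{k'}(b)}H(p)\le T_{k'}(b)H(q)\le S(q,b)\le b\dH\Lambda .
\]
Since $S(p,b)\ge sb$, we must have $T_{k'}(b)<T_k(b)$. By continuity, the labelling is the same for all $b\in[\theta,1]$.

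We also have $\chi_k(q)<\chi_{k'}(q)$, so $\{k\}$ is separated. The distinct intervals $f_{i,k}([0,1])$ thus have total length at most $1$, and Gibbs' inequality gives $H_{\{k\}}\le\chi_k$. Consequently
\[
sb\le b\dH\Lambda+\int_{T_{k'}(b)}^{T_k(b)}\chi_k(p)=b\dH\Lambda+b-g(b).
\]
So Section~\ref{sec:tochain} applies with $\rho=1-(s-\dH\Lambda)$. It produces a chain of the stated length, whose value is $s$ by~\eqref{eq:jensen} and (i).

Next suppose that $\dim_{\theta'}\Lambda=s$ for some $\theta'\in(0,\theta)$. Let $p$ be the profile of a $\theta'$-chain of value $s$. It has finitely many jumps, and the argument above gives $g(b)\le\rho b$ on $[\theta',1]$. For $c\in(\theta'/\theta,1)$, carry out the construction of Section~\ref{sec:tochain} with $[c\theta,c]$ in place of $[\theta,1]$. Then $b_1=g(c\theta)$, and $b_2=g^{n+1}(c)$ for some $n$. So for all but countably many $c$, neither $T_k(b_1)$ nor $T_k(b_2)$ is a jump of $p$. Fix such a $c$.

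After division by $c$, the vectors $m_j$ form a $\theta$-chain, whose value is at most $s$ by (i). Since $S(p,b_j)\ge sb_j$, equality holds in~\eqref{eq:jensen} for some $j$. By the choice of $c$, it follows that $\pi_{\{k\}}p$ is a.e.\ constant on $J_1\cup J_2\cup J_3$, while $p$ is a.e.\ constant on $J_1$. So $p$ is flat at level $b_3$. By~\eqref{eq:flat}, this contradicts $s>\dH\Lambda$.

\subsection{Proof of (iii)}
For a Lalley--Gatzouras carpet and $k=1$, every profile satisfies $g(b)\le b/\gamma$. This gives the first claim. By (ii), it remains to show that if $\dim_\theta\Lambda=\dH\Lambda$ for some $\theta>0$, then $\dB\Lambda=\dH\Lambda$.

Write $H_1=H_{\{1\}}$. Lalley and Gatzouras~\cite{LG} proved that $\dH\Lambda$ is the maximum over $q\in\cP$ of
\[
S(q,1)=\frac{H_1(q)}{\chi_1(q)}+\frac{H(q)-H_1(q)}{\chi_2(q)} .
\]
Let $\widehat q$ be a maximiser, and let $\alpha$ and $\beta$ be the two summands at $\widehat q$. The concave functions $F=H-\alpha\chi_1-\beta\chi_2$ and $F_1=H_1-\alpha\chi_1$ both vanish at $\widehat q$.

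Let $p$ equal $q$ on $(0,\varepsilon)$ and $\widehat q$ afterwards. For small $\varepsilon$ and all $b\ge\theta$, a direct calculation gives $S(p,b)=b\dH\Lambda+\varepsilon F(q)$. Our assumption and Theorem~\ref{thm:main} therefore force $F\le0$. So $\widehat q$ maximises $F$. In particular it has full support, and $F(q)=O(|q-\widehat q|^2)$. On the other hand,
\[
0\ge S(q,1)-\dH\Lambda=\frac{F(q)}{\chi_2(q)}+F_1(q)\Big(\frac1{\chi_1(q)}-\frac1{\chi_2(q)}\Big).
\]
Hence $F_1(q)\le O(|q-\widehat q|^2)$, and concavity gives $F_1\le0$ on $\cP$. For every profile we now have
\[
S(p,1)=\int_0^{T_2(1)}H(p)+\int_{T_2(1)}^{T_1(1)}H_1(p)\le\alpha\int_0^{T_1(1)}\chi_1(p)+\beta\int_0^{T_2(1)}\chi_2(p)=\dH\Lambda .
\]
By~\eqref{eq:main} with $\theta=1$, we get $\dB\Lambda=\dH\Lambda$. \qed

\section{Proofs of Theorems~\ref{thm:dual} and~\ref{thm:asym}, Bedford--McMullen sponges}\label{sec:BM}

\subsection{The dual formula}\label{sec:dual}
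For these sponges $T_k(p,b)=a_kb$ for every profile. Thus
\[
S(p,b)=\sum_k\int_0^{a_kb}h_k(p(t))\,dt ,
\]
which is concave in $p$. Let $s=\dim_\theta\Lambda$. For a probability measure $\mu$ on $[\theta,1]$, with $w(b)=\mu([b,\infty))$, Fubini's theorem gives
\begin{equation}\label{eq:lagr}
F(p,\mu):=\int\big(S(p,b)-sb\big)\,d\mu(b)=\int_0^{\infty}\sum_kw(t/a_k)h_k(p(t))\,dt-s\int_0^\infty w .
\end{equation}
Theorem~\ref{thm:main} says that $\max_p\min_\mu F=0$.

Only the restriction of $p$ to $(0,a_1)$ matters, and these restrictions form a weakly compact convex subset of $L^2$. The function $F$ is concave and weakly upper semicontinuous in $p$. It is affine and continuous in $\mu$, which also ranges over a compact convex set. Under these conditions Sion's minimax theorem~\cite{Sion} allows us to exchange the two extrema, so $\min_\mu\max_pF=0$. The maximum over $p$ in~\eqref{eq:lagr} can be taken pointwise in $t$, and this gives~\eqref{eq:dual}.

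We record two consequences. First, the quotient in~\eqref{eq:dual} is invariant under dilations of $w$, so its minimum over $\cW[\alpha,\beta]$ is $\dim_{\alpha/\beta}\Lambda$. Second, let $p$ be optimal and let $w$ be a minimiser, with measure $\mu$. Then $0\le F(p,\mu)\le\max_{p'}F(p',\mu)=0$. Therefore
\begin{equation}\label{eq:saddle}
\begin{gathered}
p(t)\text{ attains the maximum in }P\big((w(t/a_k))_k\big)\text{ for a.e.\ }t,\\
S(p,b)=sb\ \text{ for all }b\in\operatorname{supp}\mu .
\end{gathered}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:asym}}
Put $L=|\log\theta|$, and write
\[
u(x)=e^xw(\theta e^x),\qquad \bu(x)=(a_ku(x+\ell_k))_k,\qquad \cE(\bw)=P(\bw)-\sum_kw_kh_k(\widehat q).
\]
Substitute $t=a_1\theta e^x$ in the numerator of~\eqref{eq:dual}. Since $P$ is homogeneous and $\sum_ka_kh_k(\widehat q)=\dH\Lambda$, we obtain
\begin{equation}\label{eq:excess}
\dim_\theta\Lambda-\dH\Lambda=\min_u\frac{\int_\R\cE(\bu(x))\,dx}{\int_\R u(x)\,dx}.
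\end{equation}
Here $u$ ranges over the non-zero functions for which $e^{-x}u(x)$ is non-increasing, is constant on $(-\infty,0]$, and vanishes on $(L,\infty)$. We call these \emph{admissible}.

\subsubsection*{Expansion of $\cE$}
Write $q\in\cP$ as $(1+Y)\widehat q$, where $\E Y=0$. Then
\[
h_k(q)=h_k(\widehat q)+\E[Y\phi_k]-K_k(Y),
\]
where $K_k(Y)\ge0$ is the relative entropy of $\pi_{[k]}q$ with respect to $\pi_{[k]}\widehat q$, minus the same quantity for $[k-1]$. Expanding $(1+y)\log(1+y)$ gives
\begin{equation}\label{eq:K}
K_k(Y)=\tfrac12\E(\Delta_kY)^2+O(\|Y\|_\infty^3).
\end{equation}
With $Z_\bw=\sum_kw_k\phi_k$, we have
\begin{equation}\label{eq:E}
\cE(\bw)=\max_Y\Big(\E[YZ_\bw]-\sum_kw_kK_k(Y)\Big).
\end{equation}
As $\bw\to\ba$, the maximising $Y$ tends to $0$ by~\eqref{eq:rec}. At this $Y$, \eqref{eq:K} gives
\[
\sum_kw_kK_k(Y)\ge(\tfrac12-o(1))\sum_ka_k\E(\Delta_kY)^2 .
\]
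Also $\E[YZ_\bw]=\sum_k\E[\Delta_kY\,\Delta_kZ_\bw]$. Completing the square, we find that
\begin{equation}\label{eq:Eup}
\cE(\bw)\le(\tfrac12+o(1))\|Z_\bw\|_*^2\qquad\text{as }\bw\to\ba .
\end{equation}

Suppose that $Z_0=\dots=Z_{d-1}=0$. Interpolating $u(x+\cdot)$ at the points $\ell_k$ by a polynomial of degree less than $d$ shows that $Z_{\bu(x)}=0$ for all $u$ and $x$. Then~\eqref{eq:E} and~\eqref{eq:excess} give $\dB\Lambda=\dH\Lambda$. So under the hypothesis of the theorem, $r$ exists and $1\le r\le d-1$. From now on we use only the existence of $r$. Put $V=\|Z_r\|_*^2>0$.

\subsubsection*{Lower bound}
Let $\kappa$ be the lower limit of $2(r!)^2V^{-1}L^{2r}(\dim_\theta\Lambda-\dH\Lambda)$ as $L\to\infty$. We show that $\kappa\ge\kappa_r$. The function $Y_*=\sum_ka_k^{-1}\Delta_kZ_r$ satisfies
\[
\E[Y_*Z_r]=\sum_ka_k\E(\Delta_kY_*)^2=V .
\]
Fix $\varphi\in C_c^\infty(\R)$ and put $\varepsilon(x)=\varphi(x/L)/(r!L^r)$. Let $u$ be a minimiser in~\eqref{eq:excess}. Use $Y=\varepsilon(x)Y_*$ in~\eqref{eq:E}, and substitute $y=x+\ell_k$ in the $k$th term. This gives
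\[
\int\cE(\bu(x))\,dx\ge\int u(y)\sum_ka_k\Big(\varepsilon(y-\ell_k)\E[Y_*\phi_k]-K_k\big(\varepsilon(y-\ell_k)Y_*\big)\Big)\,dy .
\]
By Taylor's theorem, \eqref{eq:K} and the vanishing of $Z_0,\dots,Z_{r-1}$, the sum over $k$ equals
\[
\frac{V}{2(r!)^2L^{2r}}\Big(2(-1)^r\varphi^{(r)}(y/L)-\varphi(y/L)^2+O(1/L)\Big),
\]
uniformly in $y$.

Let $\nu_L$ be the law of $y/L$ when $y$ has density proportional to $u$. Admissibility gives $\nu_L((1,\infty))=0$ and $\nu_L((-\infty,-\eta])\le e^{-\eta L}$ for $\eta>0$. So, along a subsequence that realises $\kappa$, the $\nu_L$ converge to a probability measure $\nu$ on $[0,1]$ with
\[
\int\big(2(-1)^r\varphi^{(r)}-\varphi^2\big)\,d\nu\le\kappa\qquad\text{for all }\varphi\in C_c^\infty(\R).
\]
This property passes to translates of $\nu$ and to their averages. It therefore holds for a mollification of $\nu$, with smooth density $U$ supported in $(-\eta,1+\eta)$. Integrate by parts and take $\varphi=U^{(r)}/(U+\zeta)$ with $\zeta>0$. We get $\int(U^{(r)})^2/(U+\zeta)\le\kappa$. Letting $\zeta\to0$ and rescaling to $(0,1)$ gives $\kappa_r\le(1+2\eta)^{2r}\kappa$. Now let $\eta\to0$.

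\subsubsection*{Upper bound}
Take $U_0$ as in the definition of $\kappa_r$, with finite integral, and put $U=U_0+\eta\sin^{4r}(\pi x)$ on $[0,1]$. The function $(y,z)\mapsto y^2/z$ is subadditive, and $U_0^{(r)}=0$ a.e.\ on $\{U_0=0\}$. So, by the choice of $U_0$ and $\eta$, we can make $\int(U^{(r)})^2/U$ at most $\kappa_r$ plus an arbitrarily small error, while $\int U\ge1$. Fix this $U$, and put $\rho(x)=\min\{x,1-x\}$. Then $U\asymp\rho^{4r}$, and $U^{(j)}=O(\rho^{4r-j})$ for $j\le r+1$. Define
\[
u(x)=\begin{cases}U(L^{-1/2})\,e^{x-\sqrt L},&x\le\sqrt L,\\ U(x/L),&\sqrt L\le x\le L,\\ 0,&x\ge L.\end{cases}
\]
On $[\sqrt L,L-\tfrac12\sqrt L]$ we have $|u'|/u=O(L^{-1/2})$, and further to the right $u$ decreases. So $u$ is admissible for large $L$. Also $\int u=(1+o(1))L\int U$.

Uniformly for $x\in[\sqrt L,L-\sqrt L]$, we have $\bu(x)/u(x)\to\ba$ and
\[
Z_{\bu(x)}=\frac{U^{(r)}(x/L)}{r!L^r}\,Z_r+O\big(L^{-r-1}\rho(x/L)^{3r-1}\big).
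\]
Since $\cE$ is homogeneous and $2(3r-1)\ge4r$, \eqref{eq:Eup} gives on this range
\[
\cE(\bu(x))\le\frac{V}{2(r!)^2L^{2r}}\bigg(\frac{U^{(r)}(x/L)^2}{U(x/L)}+o(1)\bigg).
\]
Outside this range, the trivial bound $\cE(\bw)=O(|\bw|)$ shows that the total contribution to $\int\cE(\bu)$ is $O(L^{1/2-2r})$. This is $o(L^{1-2r})$. Substituting into~\eqref{eq:excess} gives the matching upper bound.

\subsubsection*{The constants and the exponents}
Taking $U$ to be the $2r$th power of a bump function shows that $\kappa_r<\infty$. For every competitor $U$ we have $|\int x^rU^{(r)}|=r!$, so the Cauchy--Schwarz inequality gives $\kappa_r\ge(r!)^2$. For $r=1$, the substitution $U=v^2$ and Wirtinger's inequality give $\kappa_1=4\pi^2$.

Given $r\le d-1$, put $c_k=(-2)^{k-1}\binom{r}{k-1}$ for $2\le k\le d$. Choose positive integers $N_k(0)$ and $N_k(1)$ with $N_k(1)/N_k(0)=2^{c_k}$. Take $n_k=n^{2^{k-1}}$ with $n$ large, and
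\[
\mathcal A=\{i:\ i_1\in\{0,1\},\ 0\le i_k<N_k(i_1)\text{ for }k\ge2\}.
\]
Then $\phi_k=c_k(i_1-\E i_1)\log2$ for $k\ge2$. For $j\ge1$, the function $Z_j$ is therefore a fixed non-zero function times $(\log 2)^j\sum_l(-1)^l\binom rl l^j$. This sum vanishes for $j<r$ and does not vanish for $j=r$. The lower bound above then shows that $\dH\Lambda<\dB\Lambda$. \qed

\medskip
For a carpet, $Z_1=(\log\gamma/\log n)(\log N_{i_1}-\E\log N_{i_1})$, which gives the constant stated in the introduction. For the example with bases $(2,4,16)$, we have $\phi_2=-\phi_3\ne0$ and $a_2\ell_2=a_3\ell_3$, so $r=2$.

\subsection{Strict monotonicity}
Assume that $\dH\Lambda<\dB\Lambda$. By Theorem~\ref{thm:asym}, $\dim_\theta\Lambda>\dH\Lambda$ for all $\theta>0$. Suppose that $\dim_{\theta'}\Lambda=\dim_\theta\Lambda=s$ with $0<\theta'<\theta$, and let $p$ be optimal for $\theta'$. For $1<c<\theta/\theta'$, both $p$ and $p^c$ are optimal for $\theta$.

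Suppose that $\pi_{I(t,\theta)}p(t)\ne\pi_{I(t,\theta)}p^c(t)$ on a set of positive measure. Since $I(t,b)\supseteq I(t,\theta)$ for $b\ge\theta$, strict concavity of entropy gives $S(\frac12(p+p^c),b)>sb$ for all $b\in[\theta,1]$. This contradicts Theorem~\ref{thm:main}.

So, for each $k$ and each such $c$, we have $\pi_{[k]}p(t)=\pi_{[k]}p(t/c)$ for a.e.\ $t<a_k\theta$. Thus $t^{-1}\int_0^t\pi_{[k]}p$ is locally constant, and $\pi_{[k]}p$ is a.e.\ constant on $(0,a_k\theta)$. This means that $p$ is flat at level $\theta$, which by~\eqref{eq:flat} contradicts $s>\dH\Lambda$. The proof of Theorem~\ref{thm:dual} is complete. \qed

\section{Proof of Theorem~\ref{thm:kinks}, dense phase transitions}\label{sec:kinks}

We first show that the minimiser in~\eqref{eq:dual} jumps at every point of a path from $\theta$ to $1$. We then compare the minimisers for two nearby windows by taking their pointwise minimum and maximum, a device familiar from Aubry--Mather theory. Throughout, $\Lambda=\Lambda_*$, and $\gamma$ runs over $\{2,3\}$.

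\subsection{The functional}
Put $\psi(\lambda)=\log(1+2^\lambda)$. For $0\le y\le x$, let $G(x,y)=x\psi(y/x)$, with $G(0,0)=0$. By~\eqref{eq:rec},
\[
P(\bw)=G(w_1,w_2)+G(w_1,w_3).
\]
The functions $\phi_2$ and $\phi_3$ are non-constant and independent, so $Z_1\ne0$. By Section~\ref{sec:BM}, $\dim_\theta\Lambda$ is strictly increasing.

Fix $\theta<1/6$ as in the theorem. Put $s=\dim_\theta\Lambda$, $\sigma=s\log4$, and
\[
J(v)=\int_0^\infty\Big(\sum_\gamma G(v(b),v(\gamma b))-\sigma v(b)\Big)\,db .
\]
By~\eqref{eq:dual}, the minimum of $J$ over $\cW[\theta,1]$ is $0$. Let $w$ be a minimiser, with measure $\mu$. Strict monotonicity implies that $\theta,1\in\operatorname{supp}\mu$, since otherwise $w$ would belong to a smaller window. Hence $0<w<1$ on $(\theta,1)$.

Let $A(\lambda)=\psi(\lambda)-\lambda\psi'(\lambda)$. On $[0,1]$, the function $A$ is strictly decreasing and $\psi'$ is strictly increasing. For $0<b<1$, define
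\[
\lambda_\gamma(b)=\frac{w(\gamma b)}{w(b)},\qquad
E(b)=\sum_\gamma\Big(A(\lambda_\gamma(b))+\gamma^{-1}\psi'(\lambda_\gamma(b/\gamma))\Big).
\]
We use the following observation several times.
\begin{itemize}
\item[$(*)$] For a fixed value of $w(b)$, $E(b)$ is a strictly decreasing function of each of the four values $w(2b)$, $w(3b)$, $w(b/2)$, $w(b/3)$.
\end{itemize}

\begin{lemma}\label{lem:EL}
We have $\int_0^\theta(E-\sigma)=0$, and the one-sided limits of $E$ satisfy $E(b\pm)=\sigma$ for all $b\in(\theta,1)$.
\end{lemma}
\begin{proof}
Let $p$ be optimal. By~\eqref{eq:saddle} and~\eqref{eq:rec}, for a.e.\ $b$ and $t=a_1b$ we have
\[
h_1(p(t))=\sum_\gamma A(\lambda_\gamma(b)),\qquad h_2(p(t))=\psi'(\lambda_2(b)),\qquad h_3(p(t))=\psi'(\lambda_3(b)),
\]
for $b<1$, $b<1/2$ and $b<1/3$, respectively. Hence, for $b\le1$,
\[
\Gamma(b):=\int_0^b(E-\sigma)=(S(p,b)-sb)\log4 .
\]
So $\Gamma\ge0$ on $[\theta,1]$, and $\Gamma=0$ on $\operatorname{supp}\mu$ by~\eqref{eq:saddle}. On a component of $[\theta,1]\setminus\operatorname{supp}\mu$, the function $w$ is constant. By $(*)$, $E$ is non-decreasing there, so $\Gamma$ is convex there. Since $\Gamma$ vanishes at both ends of the component, it vanishes throughout. Thus $\Gamma=0$ on $[\theta,1]$. The one-sided limits of $E$ exist because $w$ is monotone.
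\end{proof}

Let $D(x,y;\lambda)=G(x,y)-xA(\lambda)-y\psi'(\lambda)$. Strict convexity of $\psi$ gives $D\ge0$, with equality only if $y=\lambda x$. For $v\in\cW[\theta,1]$, Lemma~\ref{lem:EL} gives $\int_0^1v\,(E-\sigma)=0$. Therefore
\begin{equation}\label{eq:bregman}
J(v)=\sum_\gamma\int_0^1D\big(v(b),v(\gamma b);\lambda_\gamma(b)\big)\,db .
\end{equation}
In particular, $J(v)=0$ forces $v(2b)=\lambda_2(b)v(b)$ a.e. Since $v=w$ near $0$, it follows that $v=w$. So the minimiser is unique.

\subsection{A path of jumps}

\begin{lemma}\label{lem:path}
There are points $b_1=\theta,b_2,\dots,b_n=1$ such that each $b_{j+1}/b_j$ lies in $\{2^{\pm1},3^{\pm1}\}$ and $b_j\in(\theta,1)$ for $1<j<n$. The function $w$ is discontinuous at every $b_j$.
\end{lemma}
\begin{proof}
If $1/\theta$ is a product of non-negative powers of $2$ and $3$, take an increasing path. Otherwise, we must multiply by $\gamma$ a certain number of times and divide by $\gamma'$ a certain number of times, where $\{\gamma,\gamma'\}=\{2,3\}$. While divisions remain, divide if the current point exceeds $\gamma'\theta$, and multiply if it does not. Every point reached in this way lies in $(\theta,6\theta]\subset(\theta,1)$. A multiplication is always available, since otherwise the current point would exceed $1$. Once the divisions are used up, the remaining multiplications increase the point to $1$.

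By $(*)$, $E$ is non-decreasing on $(0,\theta)$. It is not constant there, because $w(2b)<1$ for $b>\theta/2$. Its mean on $(0,\theta)$ is $\sigma$, so $E(\theta-)>\sigma=E(\theta+)$. If $w$ were continuous at $\theta$, then $(*)$ would give $E(\theta+)\ge E(\theta-)$. So $w$ jumps at $b_1$.

Suppose that $w$ jumps at $b_j$ and is continuous at $b_{j+1}<1$. Then $(*)$ gives $E(b_{j+1}+)>E(b_{j+1}-)$, contrary to Lemma~\ref{lem:EL}. So $w$ jumps at $b_1,\dots,b_{n-1}$.

Finally, if $w(1-)=0$, then
\[
\sigma=E(1-)=\sum_\gamma\big(\psi(0)+\gamma^{-1}\psi'(0)\big)<\sum_\gamma\psi(1/\gamma)=\dH\Lambda\cdot\log4\le\sigma .
\]
This is impossible, so $w$ also jumps at $1$.
\end{proof}

\subsection{Comparing two windows}
Write $\wedge$ and $\vee$ for minimum and maximum. For $0\le y\le x$ and $0\le y'\le x'$, put
\[
M(x,y;x',y')=G(x,y)+G(x',y')-G(x\wedge x',y\wedge y')-G(x\vee x',y\vee y').
\]
We have $\partial_x\partial_yG=-yx^{-2}\psi''(y/x)<0$ for $0<y\le x$. Hence $M\ge0$, and $M>0$ whenever $(x-x')(y-y')<0$.

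Assume, for a contradiction, that the intermediate dimensions are differentiable at $\theta$. For $c>1$ close to $1$, let $u_c$ and $v_c$ minimise the quotient in~\eqref{eq:dual} over $\cW[\theta,c]$ and $\cW[c\theta,1]$, respectively. Then
\[
J(u_c)=(\dim_{\theta/c}\Lambda-s)\log4\int u_c,\qquad J(v_c)=(\dim_{c\theta}\Lambda-s)\log4\int v_c .
\]
Both tend to $0$ as $c\to1$. By Helly's selection theorem and uniqueness of $w$, both $u_c$ and $v_c$ tend to $w$ in $L^1$. Differentiability at $\theta$ now gives $J(u_c)+J(v_c)=o(c-1)$. On the other hand,
\[
J(u_c)+J(v_c)=J(u_c\wedge v_c)+J(u_c\vee v_c)+\sum_\gamma\int M\big(u_c(b),u_c(\gamma b);v_c(b),v_c(\gamma b)\big)\,db .
\]
Here $u_c\wedge v_c\in\cW[\theta,1]$, so~\eqref{eq:bregman} applies to it. Also $u_c\vee v_c\in\cW[c\theta,c]$, so by dilation~\eqref{eq:bregman} applies to it with $\lambda_\gamma(b/c)$ in place of $\lambda_\gamma(b)$ and with range of integration $(0,c)$. The right-hand side is thus a sum of integrals of non-negative functions, and each of these integrals is $o(c-1)$.

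Extend the path of Lemma~\ref{lem:path} by $b_0=\theta/2$. Each of its edges has the form $\{b,\gamma b\}$ with $b<1$. For each edge, evaluate the three integrands for that $\gamma$ at the point $zb$, and add the results over all edges. The mean of this sum over $z\in(1,c)$ tends to $0$. So we can choose $z_c\in(1,c)$ at which all these finitely many values tend to $0$.

Pass to a subsequence along which $u_c(z_cb_j)\to x_j$ and $v_c(z_cb_j)\to y_j$ for every $j$. For the lower end $b$ of each edge, we have
\[
\lambda_\gamma(z_cb)\to\frac{w(\gamma b+)}{w(b+)},\qquad \lambda_\gamma(z_cb/c)\to\frac{w(\gamma b-)}{w(b-)} .
\]
The functions $D$ and $M$ are continuous, so they vanish at the limiting values. Now $x_0=y_0=1=w(b_0\pm)$. Following the path and using the equality case for $D$, we obtain
\[
x_j\wedge y_j=w(b_j+),\qquad x_j\vee y_j=w(b_j-)\qquad(0\le j\le n).
\]
By Lemma~\ref{lem:path}, $x_j\ne y_j$ for $1\le j\le n$. Since $v_c=1$ on $(0,c\theta]$, we have $y_1=1$, and so $x_1<y_1$. The vanishing of $M$ prevents $x_j-y_j$ from changing sign along an edge. Hence $x_n<y_n$. But $v_c=0$ on $(1,\infty)$, so $y_n=0$. This is the required contradiction.

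Finally, the points $2^a3^b$ are dense in $(0,\infty)$ because $\log2/\log3$ is irrational. \qed

\section{Limitations and questions}\label{sec:questions}

Our formulae are variational. Theorem~\ref{thm:kinks} rules out a piecewise smooth closed form for general Bedford--McMullen sponges, but special cases simplify. Suppose that all the ratios $\log n_k/\log n_1$ are integer powers of one number $\gamma>1$. Since $P$ is convex, averaging $w$ between consecutive points of $\gamma^{\mathbb Z}\cup\theta\gamma^{\mathbb Z}$ does not increase the quotient in~\eqref{eq:dual}. The minimisation is then finite-dimensional.

\subsection*{Questions}
Banaji and Kolossv\'ary~\cite{BK} also asked whether the intermediate dimensions of a Lalley--Gatzouras carpet can be differentiable on $(0,1)$. We do not settle this for carpets with $\dH\Lambda<\dB\Lambda$. Theorem~\ref{thm:plane} suggests studying what happens when the length of an optimal chain changes.

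For good carpets and for Bedford--McMullen sponges, $\dim_\theta\Lambda$ is strictly increasing wherever it exceeds $\dH\Lambda$. Is this true for every good sponge? Neither of our two arguments covers the general case.

Theorem~\ref{thm:main} gives no rate of convergence at $\theta=0$. Which rates occur for Lalley--Gatzouras and Bara\'nski sponges? Finally, do the phase transitions of Theorem~\ref{thm:kinks} appear for a typical Bedford--McMullen sponge in $\R^3$?

\begin{thebibliography}{99}

\bibitem{Banaji} A.~Banaji. Self-affine sets with distinct lower and upper box dimensions. Preprint, arXiv:2612.11237, 2026.

\bibitem{BK} A.~Banaji and I.~Kolossv\'ary. Intermediate dimensions of Bedford--McMullen carpets with applications to Lipschitz equivalence. \emph{Adv. Math.} 449:109735, 2024.

\bibitem{Bar} K.~Bara\'nski. Hausdorff dimension of the limit sets of some planar geometric constructions. \emph{Adv. Math.} 210:215--245, 2007.

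\bibitem{BB} J.~Barral and G.~Brunet. Variational principles for Hausdorff and packing dimensions of fractal percolation on self-affine sponges. Preprint, arXiv:2505.11721, 2025.

\bibitem{Bedford} T.~Bedford. \emph{Crinkly curves, Markov partitions and box dimensions in self-similar sets}. PhD thesis, University of Warwick, 1984.

\bibitem{DS} T.~Das and D.~Simmons. The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result. \emph{Invent. Math.} 210:85--134, 2017.

\bibitem{FFK} K.~J. Falconer, J.~M. Fraser and T.~Kempton. Intermediate dimensions. \emph{Math. Z.} 296:813--829, 2020.

\bibitem{KP} R.~Kenyon and Y.~Peres. Measures of full dimension on affine-invariant sets. \emph{Ergodic Theory Dynam. Systems} 16:307--323, 1996.

\bibitem{Kol} I.~Kolossv\'ary. On the intermediate dimensions of Bedford--McMullen carpets. arXiv:2006.14366, 2020. Published as: An upper bound for the intermediate dimensions of Bedford--McMullen carpets. \emph{J. Fractal Geom.} 9:151--169, 2022.

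\bibitem{KolTypes} I.~Kolossv\'ary. Calculating box dimension with the method of types. Preprint, arXiv:2102.11049, 2021.

\bibitem{LG} S.~P. Lalley and D.~Gatzouras. Hausdorff and box dimensions of certain self-affine fractals. \emph{Indiana Univ. Math. J.} 41:533--568, 1992.

\bibitem{McMullen} C.~McMullen. The Hausdorff dimension of general Sierpi\'nski carpets. \emph{Nagoya Math. J.} 96:1--9, 1984.

\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.} 8:171--176, 1958.

\bibitem{ZZZZ} Y.~Zhao, Y.~Zhao, C.~Zhou and S.~Zang. Intermediate coverings, random images, and projections. Preprint, arXiv:2610.11680, 2026.

\end{thebibliography}

\end{document}
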